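\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\roman*)$}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\adeg}{\operatorname{\widehat{deg}}}
\newcommand{\volchi}{\widehat{\operatorname{vol}}_\chi}
\newcommand{\hmu}{\widehat{\mu}}
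\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}
\title[Sectional capacities of big line bundles]{Sectional capacities and
Harder--Narasimhan polygons\\of big line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the arithmetic $\chi$-volume, or sectional capacity, of an adelic
line bundle exists as a limit whenever the underlying line bundle is big, and
that it is computed by the concave transform of Boucksom and Chen. This was known
under a linear lower bound on minimal slopes. We show that such a bound fails for
a nef and big line bundle on a ruled surface over $\QQ$. Our theorem holds over
proper adelic curves of any characteristic, extends to every positive Iitaka
dimension, and gives uniform convergence of Harder--Narasimhan polygons. The main
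tool is an approximation of section rings from above by finitely generated
algebras. We deduce that the $\chi$-volume is continuous on the big cone and
satisfies the Hilbert--Samuel formula for relatively nef and big line bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety of dimension $d$ over a number field $K$, or more
generally over the field underlying a proper adelic curve \cite{CM20}. Let
$\ol L$ be an adelic line bundle on $X$. The spaces $V_m=H^0(X,mL)$ carry
supremum norms, and the growth of their Arakelov degrees is measured by the
\textsl{$\chi$-volume}
\[
  \volchi(\ol L)=\limsup_{m\to\infty}\frac{\adeg V_m}{m^{d+1}/(d+1)!}.
\]
Over a number field this is, up to normalization, the logarithm of Chinburg's
sectional capacity \cite{Chi91}, and Rumely, Lau, and Varley proved that the
limit exists when $L$ is ample \cite{RLV00}. When $L$ is only big, the rescaled
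Harder--Narasimhan slopes of $V_m$ are still known to equidistribute
\cite{Che08,BC11}, and $\adeg V_m$ is essentially their sum. Two obstacles have
kept this from settling the convergence of the degrees.
\begin{enumerate}[label=(\Roman*)]
\item The section ring of $L$ need not be finitely generated, so there is no
evident linear lower bound for the slopes.
\item Without such a bound, a vanishing proportion of the slopes could carry a
positive proportion of the degree.
\end{enumerate}
Neither obstacle is illusory. The bound in (I) can fail (Theorem \ref{thm:D}),
and (II) occurs for incomplete linear series on $\PP^1$ (Remark
\ref{rem:incomplete}). We show that (II) never occurs for complete linear series.

We work under the following hypothesis, where $\kappa$ is the Iitaka dimension of
$L$:
\begin{itemize}
\item[$(\star)$] Either $L$ is big, or $X$ is normal, $\kappa\ge1$, and
$H^0(X,mL)\ne0$ for all $m\gg0$.
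\end{itemize}
We begin with a substitute for finite generation.

\begin{alphthm}\label{thm:A}
Let $X$ be a projective variety over any field, let $L$ be a line bundle
satisfying $(\star)$, and let $R=\bigoplus_m H^0(X,mL)$. There is a nonzero
homogeneous element $s\in R$ with the following property. For every $\eps>0$,
some finitely generated graded subalgebra $W\subseteq R$ contains $s^kR_m$ for
all $m$ and all $k\ge\eps m$.
\end{alphthm}

Fujita's theorem approximates $R$ from below, whereas Theorem \ref{thm:A} does so
from above. In characteristic zero we derive it from the subadditivity theorem,
as Demailly, Ein, and Lazarsfeld derived Fujita's theorem \cite{DEL00}. In
positive characteristic we use the Frobenius morphism.

\medskip
Our main result is the following. Write $\hmu_1\ge\dots\ge\hmu_{r_m}$ for the
slopes of $V_m$. The \textsl{normalized Harder--Narasimhan polygon} $P_m$ is the
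piecewise linear function on $[0,1]$ with vertices
$P_m(i/r_m)=(\hmu_1+\dots+\hmu_i)/(mr_m)$. Let $G$ be the concave transform of
$\ol L$, which is a function on the Okounkov body $\Delta\subseteq\RR^\kappa$;
see \S\ref{sect:measure}.

\begin{alphthm}\label{thm:B}
Let $X$ be a projective variety over a proper adelic curve, and let $\ol L$ be an
adelic line bundle on $X$ satisfying $(\star)$. Then $G$ is integrable, the
polygons $P_m$ converge uniformly on $[0,1]$, and
\[
  \lim_{m\to\infty}\frac{\adeg V_m}{m^{\kappa+1}}=\int_\Delta G(x)\,dx.
\]
In particular, if $L$ is big, then $\volchi(\ol L)$ is a limit and equals
$(d+1)!\int_\Delta G$.
\end{alphthm}

On a normal variety, it follows that the $\chi$-volume of every adelic line
bundle is a limit (Remark \ref{rem:nonbig}). Over an imperfect field, slopes are
computed over the perfect closure, which does not affect degrees (Convention
\ref{conv:perfect}).

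For ample $L$, the convergence of the polygons was conjectured by Bost and proved
by Chen \cite{Che10}. The integral formula is due to Boucksom and Chen
\cite{BC11}, and over adelic curves to Chen and Moriwaki \cite{CM20,CM22}, under
the assumption that $\liminf\hmu_{\min}(V_m)/m>-\infty$. This assumption holds
when $R$ is finitely generated. Without it one had only an inequality, and the
$\chi$-volume has remained an upper limit; see \cite{Bal21,Luo23,Sed23}. Over
number fields the limit is sometimes quoted as existing for all big $L$, for
example in \cite[\S1.3]{Yua09}, with a reference to the work of Chen. The
convergence theorem of \cite{Che08}, however, concerns truncated polygons, which
do not see the lowest slopes.

Yuan conjectured an integral formula for the $\chi$-volume of every big line
bundle, using a different function on $\Delta$ \cite{Yua09}. Ye recently
disproved that conjecture on curves of positive genus \cite{Ye26}, where a
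bounded number of graded pieces of $V_m$ carry a positive proportion of the
degree. Theorem \ref{thm:B} shows that the formula is true for the transform of
Boucksom and Chen.

\medskip
The same estimates control the $\chi$-volume as $\ol L$ varies. Following
\cite{CM22}, we call $\ol A$ \textsl{relatively ample} if $A$ is ample and its
metrics are semipositive. We call $\ol L$ \textsl{relatively nef} if
$n\ol L+\ol A$ is relatively ample for some relatively ample $\ol A$ and all
$n\gg0$.

\begin{alphthm}\label{thm:C}
Let $X$ be a projective variety over a proper adelic curve, and let $\ol L$ be an
adelic line bundle with $L$ big.
\begin{enumerate}
\item For all adelic line bundles $\ol M_1,\dots,\ol M_r$, we have
$\volchi(\ol L+\sum u_i\ol M_i)\to\volchi(\ol L)$ as $u\to0$ in $\QQ^r$.
\item If $f\colon X'\to X$ is a birational morphism of projective varieties, then
$\volchi(f^*\ol L)=\volchi(\ol L)$.
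\item If $\ol L$ is relatively nef, then $\volchi(\ol L)=(\ol L^{d+1})$.
\end{enumerate}
\end{alphthm}

Over adelic curves, results of this kind were known for ample line bundles
\cite{CM22} and for semiample ones \cite{Luo23}. Over number fields they are
treated by Ikoma \cite{Iko13} through bounds on successive minima. We use no such
bounds, and our last result shows that a linear bound is not available in
general.

\begin{alphthm}\label{thm:D}
There are a smooth ruled surface $X$ over $\QQ$, a nef and big line bundle $L$ on
$X$, and a constant $\gamma>0$ with the following property. For every adelic
metric on $L$, we have $\hmu_{\min}(V_m)\le-\gamma m^2$ for $m\gg0$, and
$\int_\Delta G^2=\infty$.
\end{alphthm}

\subsection*{Outline}
Background on slopes and concave transforms is collected in \S\ref{sect:prelim}.
We prove Theorem \ref{thm:A} in \S\ref{sect:rings} and Theorem \ref{thm:B} in
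\S\ref{sect:main}. Theorems \ref{thm:C} and \ref{thm:D} are proved in
\S\ref{sect:cont} and \S\ref{sect:example}. Appendix \ref{app} contains the
estimates for supremum norms that we use along the way.

\subsection*{Notation}
A \textsl{variety} is a geometrically integral scheme of positive dimension,
separated and of finite type over a field. Line bundles are written additively.
For a $\QQ$-Weil divisor $D$ on a normal variety $Y$, we put
$H^0(D)=\{f\in K(Y)^\times\mid\dv f+D\ge0\}\cup\{0\}$. We write
$x_+=\max\{x,0\}$, and $|n|$ for the $\ell^1$-norm of a vector $n$. Weak
convergence of measures is tested on bounded continuous functions.

\section{Definitions and preliminaries}\label{sect:prelim}

\subsection{Adelic vector bundles}
A \textsl{proper adelic curve} is a field $K$ with absolute values
$|\cdot|_\omega$ indexed by a measure space $\Omega$, such that
$\int_\Omega\ln|a|_\omega\,d\omega=0$ for all $a\in K^\times$
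\cite[Ch.\ 3]{CM20}. We always make the usual assumptions: either $K$ is
countable or the $\sigma$-algebra is discrete, and the archimedean absolute
values restrict to the standard one on $\QQ$. The archimedean places then have
finite measure. Number fields, function fields of curves, and finitely generated
fields all carry such structures. Inequalities between functions of $\omega$ are
meant almost everywhere.

An \textsl{adelic vector bundle} is a finite-dimensional $K$-vector space $E$
with a dominated and measurable family of norms on the spaces
$E\otimes K_\omega$. Our norms are ultrametric at the non-archimedean places, and
subspaces and quotients carry the induced norms. The degree of $E$ is
$\adeg E=-\int_\Omega\ln\|e\|_{\omega,\det}\,d\omega$, where $e$ spans $\det E$.
We write $\hmu_{\max}(E)$ for the supremum of $\adeg/\dim$ over nonzero
subspaces, and $\hmu_{\min}(E)$ for its infimum over nonzero quotients.

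The \textsl{Harder--Narasimhan filtration} $\cF^tE$ is the sum of the nonzero
subspaces with $\hmu_{\min}\ge t$. Its jumps $\hmu_1(E)\ge\dots\ge\hmu_r(E)$ are
the \textsl{slopes} of $E$. One has $\hmu_{\min}(\cF^tE)\ge t$. Hence the slopes
of $\cF^tE$ are the slopes of $E$ that are at least $t$. A linear map has
\textsl{height at most $\eta$} if its operator norms are bounded by
$e^{h(\omega)}$ for an integrable function $h$ with $\int h\le\eta$.

\begin{convention}\label{conv:perfect}
Let $K'$ be the perfect closure of $K$. Every absolute value extends uniquely to
$K'$, giving a proper adelic curve with the same $\Omega$. Extension of scalars
takes adelic vector bundles to adelic vector bundles. It preserves degrees,
subspace and quotient norms, and bounds on the norms of linear and bilinear maps
\cite[\S\S1.3, 3.4, 4.1, 4.3]{CM20}. Throughout, $\hmu_{\max}$, $\hmu_{\min}$,
$\hmu_i$, and $\cF^t$ refer to $E\otimes_KK'$, and we omit this base change from
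the notation.
\end{convention}

\begin{proposition}[{\cite[\S4.3]{CM20}}]\label{prop:slopes}
There is a constant $C_0$ such that the following hold for every adelic vector
bundle $E$ of dimension $r\ge1$.
\begin{enumerate}
\item $0\le\adeg E-\sum_i\hmu_i(E)\le C_0r\ln r$. Moreover,
$\hmu_1(E)\le\hmu_{\max}(E)$ and $\hmu_r(E)=\hmu_{\min}(E)$.
\item For every flag $0=E_0\subseteq\dots\subseteq E_l=E$, we have
$0\le\adeg E-\sum_j\adeg(E_j/E_{j-1})\le C_0r\ln r$.
\item If $\varphi\colon E\to F$ is injective of height at most $\eta$, then
$\adeg E\le\adeg\varphi(E)+\eta r$, and $\hmu_i(E)\le\hmu_i(F)+\eta$ for
$i\le r$.
\end{enumerate}
\end{proposition}

The next result uses that $K'$ is perfect. See \cite[Cor.\ 5.6.2]{CM20} and
\cite[App.\ A]{CM22}, or \cite[\S1.2]{Luo23} for this formulation.

\begin{theorem}\label{thm:tensor}
There is a constant $C_1\ge0$ such that, for all nonzero adelic vector bundles
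$E_1,\dots,E_l$,
\[
  \hmu_{\min}(E_1\otimes_{\eps,\pi}\dots\otimes_{\eps,\pi}E_l)\ge
  \sum_i\bigl(\hmu_{\min}(E_i)-C_1\ln\dim E_i\bigr).
\]
\end{theorem}

\subsection{Adelic line bundles}
An \textsl{adelic line bundle} $\ol L$ on a projective variety $X$ is a line
bundle with a dominated and measurable family of continuous metrics on the
analytic spaces $X_\omega^{\mathrm{an}}$. We use two facts from
\cite[\S\S6.1--6.2]{CM20}. First, the supremum norms make $H^0(X,L)$ an adelic
vector bundle $V(\ol L)$. Second, if sections $u_1,\dots,u_l$ of $L$ have no
common zero, then $\bigl|\ln\max_j|u_j|\bigr|$ is bounded on
$X_\omega^{\mathrm{an}}$ by an integrable function of $\omega$.

The following is proved in Appendix \ref{app}. Part $(iii)$ is where completeness
of the linear series matters.

\begin{proposition}\label{prop:norms}
Fix adelic line bundles $\ol L_1,\dots,\ol L_r$, and put
$\ol L_n=\sum n_i\ol L_i$ for $n\in\ZZ^r$. Fix nonzero sections
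$s_j\in H^0(X,L_{a_j})$ for $1\le j\le q$. There is a constant $C$ with the
following property. Let $n\in\ZZ^r$ and $k\in\ZZ_{\ge0}^q$, and put
$s=\prod s_j^{k_j}$, $n'=n+\sum k_ja_j$, and $N=1+|n|+|k|$. Then:
\begin{enumerate}
\item $\hmu_{\max}(V(\ol L_n))\le CN$.
\item Multiplication by $s$ from $V(\ol L_n)$ to the subspace
$sV(\ol L_n)\subseteq V(\ol L_{n'})$ has height at most $CN$, and so does its
inverse.
\item $\hmu_{\max}\bigl(V(\ol L_{n'})/sV(\ol L_n)\bigr)\le CN$.
\end{enumerate}
\end{proposition}

\subsection{Concave transforms}
Let $V_\bullet$ be a graded linear series of a big line bundle $H$ on a
projective variety of dimension $\kappa$. It \textsl{contains an ample series} if
$V_m\ne0$ for $m\gg0$, and there is a decomposition $H=A+E$ into an ample and an
effective $\QQ$-divisor with $H^0(mA)\subseteq V_m$ for all sufficiently
divisible $m$. Fix local coordinates at a smooth geometric point, and let
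$\Delta(V_\bullet)\subseteq\RR^\kappa$ be the Okounkov body.

\begin{theorem}[{\cite[Thm.\ A]{BC11}}]\label{thm:BC}
Suppose $V_\bullet$ contains an ample series. Let $\cG$ be a decreasing,
left-continuous, multiplicative filtration on $V_\bullet$ whose jumps $e_{m,i}$
on $V_m$ are finite and at most $Cm$. Define
\[
  G(x)=\sup\Bigl\{t\in\RR\Bigm|x\in
  \Delta\Bigl(\bigoplus\nolimits_m\cG^{mt}V_m\Bigr)\Bigr\}.
\]
Then $G$ is concave, and $m^{-\kappa}\sum_i\delta_{e_{m,i}/m}$ converges weakly
to the image under $G$ of Lebesgue measure on the interior of
$\Delta(V_\bullet)$.
\end{theorem}

\section{Approximating section rings from above}\label{sect:rings}

In this section $K$ is any field.

\subsection{Uniform integral dependence}
The characteristic zero case of the next result is the argument of \cite{DEL00}.
The argument in characteristic $p$ is an elementary version of the construction
of test ideals by Frobenius roots in \cite{BMS08}; compare \cite{Mus13}.

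\begin{proposition}\label{prop:integral}
Let $Y$ be a normal projective variety over $K$, which is smooth if $K$ has
characteristic zero. There is an effective Cartier divisor $B$ on $Y$ with the
following property. For every effective Weil divisor $D$, every $j\ge1$, and
every $f\in H^0(jD)$, the element $fT^j\in K(Y)[T]$ is integral over the
$K$-algebra generated by $H^0(D+B)T$.
\end{proposition}

\begin{proof}
Put $U=H^0(D+B)$, and write $v(U)=\min_{u\in U}v(u)$ for a valuation $v$. It is
enough to show that
\begin{equation}\label{eq:valuative}
  v(f)\ge j\,v(U)\quad\text{for every divisorial valuation $v$ of $K(Y)/K$.}
\end{equation}
Indeed, on a normal projective model $Y'$ that resolves the map defined by $U$,
the divisor $M=-\sum_E\ord_E(U)E$ is Cartier and $U$ generates $\cO_{Y'}(M)$. By
\eqref{eq:valuative} we have $f\in H^0(Y',jM)$. The section ring of $M$ is finite
over the algebra generated by $U$.

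We may also replace $K$ by an algebraic extension $K_1$ over which $Y$ remains
normal. The spaces $H^0$ commute with this base change, $K_1[UT]$ is integral
over $K[UT]$, and every effective Cartier divisor on $Y_{K_1}$ is dominated by
one defined over $K$.

\smallskip\noindent\textit{Characteristic zero.}
We may assume that $K$ is algebraically closed. Choose a very ample $H$ such that
$K_Y+(\dim Y+1)H$ is linearly equivalent to an effective divisor $B$. Let
$\cJ=\cJ(\|D\|)$ be the asymptotic multiplier ideal. The base ideal of $|jD|$
lies in $\cJ(\|jD\|)\subseteq\cJ^j$, and $\cO_Y(D+B)\otimes\cJ$ is globally
generated \cite[Thm.\ 11.1.8, Cors.\ 11.2.4 and 11.2.13]{Laz04}. Evaluating $v$
on local equations at its center gives
\[
  v(f)+j\,v(D)\ge j\,v(\cJ),\qquad v(U)+v(D)+v(B)\le v(\cJ).
\]
Since $v(B)\ge0$, this proves \eqref{eq:valuative}.

\smallskip\noindent\textit{Characteristic $p>0$.}
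There is a purely inseparable extension $K^\Gamma$ of $K$ such that
$[K^\Gamma:(K^\Gamma)^p]<\infty$ and $Y_{K^\Gamma}$ is normal. This is Murayama's
scheme-theoretic form \cite[Thm.\ A]{Mur21} of the gamma construction of Hochster
and Huneke \cite{HH94}. We may therefore assume $[K:K^p]<\infty$.

The field $K(Y)$ then has a finite $p$-basis $x_1,\dots,x_r$. Every $g\in K(Y)$
can be written uniquely as $g=\sum_\alpha\phi_\alpha(g)^px^\alpha$, with
$0\le\alpha_i<p$. The maps $\phi_\alpha$ are additive and satisfy
$\phi_\alpha(h^pg)=h\phi_\alpha(g)$. Frobenius is finite on $Y$, so each
$\phi_\alpha(\cO_Y)$ is a coherent subsheaf of $K(Y)$. All of these lie in
$\cO_Y(B_0)$ for some effective Cartier divisor $B_0$.

Working at the generic point of each prime divisor, we get
$\phi_\alpha(H^0(pD'))\subseteq H^0(D'+B_0)$ for every Weil divisor $D'$. As
$2B_0\le pB_0$, it follows that
\[
  \phi_\alpha\bigl(H^0(pD'+2B_0)\bigr)\subseteq H^0(D'+2B_0).
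\]
By iteration, for $q=p^e$, every $g\in H^0(qD)$ has the form
\[
  g=\sum_{0\le\alpha_i<q}g_\alpha^q\,x^\alpha,\qquad g_\alpha\in H^0(D+2B_0).
\]
Choose an effective Cartier divisor $B_1$ with $x^\beta\in H^0(B_1)$ for all
$\beta\in\{0,1\}^r$, and put $B=2B_0+B_1$. Each $x^\alpha$ is a product of $q$
such monomials $x^\beta$. Thus each $g_\alpha^qx^\alpha$ is a product of $q$
elements of $U$, and $v(g)\ge q\,v(U)$.

Since $D$ is effective, this applies to $g=f^{\lfloor q/j\rfloor}$. Dividing by
$q$ and letting $q\to\infty$ gives \eqref{eq:valuative}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We first move the section ring to a variety of dimension $\kappa$. We call a
$\QQ$-Weil divisor \textsl{big} if it is $\QQ$-linearly equivalent to the sum of
an ample and an effective $\QQ$-divisor.

\begin{lemma}\label{lem:model}
Assume $(\star)$. There are a normal projective variety $Y$ of dimension
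$\kappa$, smooth in characteristic zero, a big $\QQ$-Weil divisor $D$ on $Y$, and
an inclusion of graded algebras
\[
  R\subseteq\widetilde R=\bigoplus_mH^0(mD)T^m
\]
such that $c\widetilde R\subseteq R$ for some nonzero homogeneous $c\in R$. If
$X$ is normal, we can take $R=\widetilde R$.
\end{lemma}

\begin{proof}
Suppose $L$ is big. Let $\mu\colon Y\to X$ be the normalization, or a resolution
in characteristic zero, and let $D$ represent $\mu^*L$. Let
$\mathfrak c\subseteq\cO_X$ be the conductor of $\mu_*\cO_Y$. By bigness,
$\mathfrak c\otimes bL$ has a nonzero section $c$ for some $b$.

Now suppose that $X$ is normal, as in the second case of $(\star)$. Let $T$ be a
quotient of nonzero elements of $R$ of consecutive degrees, so that $T$ is a
rational section of $L$. The spaces $T^{-m}R_m$ generate a subfield
$F\subseteq K(X)$ of transcendence degree $\kappa$. By flattening \cite{RG71},
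the inclusion $F\subseteq K(X)$ is induced by an equidimensional morphism
$X'\to Y$ of normal projective varieties, where $X'$ maps birationally to $X$ and
$Y$ is smooth in characteristic zero. Let $D'$ be the pullback of $\dv T$ to
$X'$.

Each prime divisor $E$ on $X'$ dominates either $Y$ or a prime divisor $Z$ on
$Y$. In the first case $\ord_E$ is trivial on $F$, and $\ord_ED'\ge0$ because
$R_m\ne0$ for some $m>0$. In the second case $\ord_E|_F=e_E\ord_Z$ for an integer
$e_E\ge1$. Put
\[
  D=\sum_Z\Bigl(\min_{E\to Z}\frac{\ord_ED'}{e_E}\Bigr)Z.
\]
Then $T^{-m}R_m=F\cap H^0(X',mD')=H^0(Y,mD)$. These spaces generate $F$, so some
multiple of $D$ defines a birational map. Hence $D$ is big, by Kodaira's lemma on
a model resolving that map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $Y$, $D$, and $c$ from Lemma \ref{lem:model}, and take $B$ from Proposition
\ref{prop:integral}. Since $D$ is big, there is a nonzero $g\in H^0(a_0D-B)$ for
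some $a_0\ge1$. Put $s=c\,gT^{a_0}\in R$.

Given $\eps$, choose an integer $\ell\ge1/\eps$ such that $\ell D$ is integral
and linearly equivalent to an effective divisor. Put $U=H^0(\ell D+B)T^\ell$.
Then $sU\subseteq c\widetilde R\subseteq R$. Let $W$ be the integral closure in
$R$ of the subalgebra $K[s,sU]$. The fraction field of $R$ is finitely generated
over $K$, so $W$ is a finite module over $K[s,sU]$. Thus $W$ is a finitely
generated graded algebra.

Let $f\in R_m$ with $m\ge1$. By Proposition \ref{prop:integral} for $\ell D$,
there is an equation
\[
  (f^\ell)^n+b_1(f^\ell)^{n-1}+\dots+b_n=0,\qquad b_i\in U^{mi}.
\]
Multiplying it by $s^{mn}$ shows that $s^mf^\ell$ is integral over $K[sU]$. If
$k\ge\eps m$, then $k\ell\ge m$, so $(s^kf)^\ell=s^{k\ell-m}\cdot s^mf^\ell$ is
integral over $K[s,sU]$. Therefore $s^kf\in W$.
\end{proof}

\section{Convergence of degrees and polygons}\label{sect:main}

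In this section $\ol L$ satisfies $(\star)$, and $V_m=V(m\ol L)$.

\subsection{Background on the asymptotic measure}\label{sect:measure}
We recall why the measures
\[
  \nu_m=m^{-\kappa}\sum_i\delta_{\hmu_i(V_m)/m}
\]
converge weakly \cite{Che08,BC11,CM20}. The algebra $V_\bullet$ is a graded
linear series containing an ample series. This holds on $X$ if $L$ is big, and on
the variety $Y$ of Lemma \ref{lem:model} otherwise. It persists over $K'$. Put
$\Delta=\Delta(V_\bullet)$.

For $V_m\ne0$, put $\delta(m)=C_1\ln\dim V_m$, which is $O(\ln m)$. Supremum
norms are submultiplicative, so Theorem \ref{thm:tensor} gives
\[
  \prod_i\cF^{t_i+\delta(m_i)}V_{m_i}\subseteq\cF^{\sum t_i}V_{\sum m_i}.
\]
Let $\cG^tV_m$ be the sum of these products over all decompositions $m=\sum m_i$
with $m_i\ge1$ and $t=\sum t_i$. Then $\cG$ is multiplicative, and
\[
  \cF^{t+\delta(m)}V_m\subseteq\cG^tV_m\subseteq\cF^tV_m.
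\]
By Proposition \ref{prop:norms}$(i)$, the $\nu_m$ are supported in a fixed
interval $(-\infty,C]$, so Theorem \ref{thm:BC} applies to $\cG$. The resulting
function $G$ is the \textsl{concave transform} of $\ol L$. We conclude that
\begin{equation}\label{eq:weak}
  \nu_m\longrightarrow\nu=G_*(dx|_\Delta)\quad\text{weakly}.
\end{equation}
In particular, $\dim V_m/m^\kappa$ tends to the volume $v>0$ of $\Delta$.

\subsection{A lemma on negative tails}
For an adelic vector bundle $E$ and a measure $\rho$ on $\RR$, set
\[
  \tau_t(E)=\sum_i(-\hmu_i(E)-t)_+,\qquad
  \tau_t(\rho)=\int(-x-t)_+\,d\rho(x).
\]
Both are nonincreasing in $t$, and $\tau_{tm}(V_m)=m^{\kappa+1}\tau_t(\nu_m)$.

\begin{lemma}\label{lem:tail}
Let $\varphi\colon E\to F$ be an injective map of adelic vector bundles with
image $U$, and put $r=\dim F$. Suppose that $\varphi^{-1}\colon U\to E$ has
height at most $\eta$, and that $\hmu_{\max}(F/U)\le\eta$. Then, for every $t$,
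\[
  \tau_{t+\eta}(E)\le\tau_t(F)+(t+\eta)\dim(F/U)+2C_0r\ln r.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:slopes}$(iii)$, we have $\hmu_i(U)\le\hmu_i(E)+\eta$.
Hence $\tau_{t+\eta}(E)\le\tau_t(U)$. Now write
\[
  \tau_t(U)=\sum_i(\hmu_i(U)+t)_+-\sum_i(\hmu_i(U)+t).
\]
Since $\hmu_i(U)\le\hmu_i(F)$, the first sum is at most the corresponding sum for
$F$. For the second sum, Proposition \ref{prop:slopes}$(i)$ and $(ii)$ give
\[
  \sum_i\hmu_i(F)\le\adeg U+\adeg(F/U)+C_0r\ln r
  \le\sum_i\hmu_i(U)+\eta\dim(F/U)+2C_0r\ln r.
\]
Combining the two estimates proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $s\in R_a$ be as in Theorem \ref{thm:A}. For $0<\eps\le1$ and $m\ge1$, put
\[
  k=\lceil\eps m\rceil\le m,\qquad n=m+ak.
\]

\begin{step}
There is a constant $C$, independent of $\eps$, with the following property. For
each $\eps$ there is a number $b=b(\eps)\ge0$ such that, for every $t\ge0$ and
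all $m\gg0$,
\begin{equation}\label{eq:key}
  \tau_{tn+Cm}(V_m)\le\tau_{tn}(\cF^{-bn}V_n)
  +(tn+Cm)(\dim V_n-\dim V_m)+O(m^\kappa\ln m).
\end{equation}
\end{step}

Let $W$ be the algebra attached to $\eps$ in Theorem \ref{thm:A}. Then $W_n$ is
spanned by monomials in finitely many fixed sections. By submultiplicativity, the
line spanned by each such monomial has degree at least $-bn$, for some $b\ge0$
depending only on $W$. Hence
\[
  s^kV_m\subseteq W_n\subseteq\cF^{-bn}V_n.
\]
We apply Lemma \ref{lem:tail} to multiplication by $s^k$ from $V_m$ to
$\cF^{-bn}V_n$. Its cokernel is a subspace of $V_n/s^kV_m$. Since $k\le m$,
Proposition \ref{prop:norms}$(ii)$ and $(iii)$ allow us to take $\eta=Cm$, with
$C$ depending only on $\ol L$ and $s$. This gives \eqref{eq:key}.

\begin{step}
The measure $\nu$ has a finite first moment.
\end{step}

Take $\eps=1$ and $t=b(1)$ in \eqref{eq:key}. The first term on the right
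vanishes, and the others are $O(m^{\kappa+1})$. Thus $\tau_{t_0}(\nu_m)$ is
bounded, where $t_0=(1+a)b(1)+C$. By \eqref{eq:weak}, we get
$\tau_{t_0}(\nu)<\infty$. The support of $\nu$ is bounded above, so the claim
follows. In particular, $G$ is integrable, and $\tau_t(\nu)\to0$ as $t\to\infty$.

\begin{step}
For every $t\ge0$, we have
$\limsup_{m\to\infty}\tau_{(1+a)t+C}(\nu_m)\le\tau_t(\nu)$.
\end{step}

Fix $\eps$. The slopes of $\cF^{-bn}V_n$ are the slopes of $V_n$ that are at
least $-bn$. Therefore
\[
  \frac{\tau_{tn}(\cF^{-bn}V_n)}{n^{\kappa+1}}\le
  \int\min\{(-x-t)_+,\,b\}\,d\nu_n(x).
\]
The integrand is bounded and continuous. By \eqref{eq:weak}, the right side
converges to a number that is at most $\tau_t(\nu)$. This bound no longer
involves $b$.

We have $n\le(1+a)m$, and $n/m\to\lambda=1+a\eps$. Dividing \eqref{eq:key} by
$m^{\kappa+1}$ yields
\[
  \limsup_{m\to\infty}\tau_{(1+a)t+C}(\nu_m)\le
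  \lambda^{\kappa+1}\tau_t(\nu)+(\lambda t+C)(\lambda^\kappa-1)v.
\]
The left side does not depend on $\eps$, so we may let $\eps\to0$.

\begin{step}
Conclusion of the proof.
\end{step}

Steps 2 and 3 give
\begin{equation}\label{eq:UI}
  \lim_{t\to\infty}\limsup_{m\to\infty}\tau_t(\nu_m)=0.
\end{equation}
The supports of the $\nu_m$ are uniformly bounded above, so the function
$\max\{x,-t\}$ is bounded on them. We have $x=\max\{x,-t\}-(-x-t)_+$. Hence
\eqref{eq:weak} and \eqref{eq:UI} imply
\[
  \int x\,d\nu_m\longrightarrow\int x\,d\nu=\int_\Delta G,
\]
and likewise $\tau_t(\nu_m)\to\tau_t(\nu)$ for every $t$. By Proposition
\ref{prop:slopes}$(i)$, the number $\adeg V_m/m^{\kappa+1}$ differs from
$\int x\,d\nu_m$ by $O(\ln m/m)$. This proves the formula.

Finally, $P_m'$ is the decreasing quantile function of the probability measure
proportional to $\nu_m$. By \eqref{eq:weak}, these functions converge almost
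everywhere. By \eqref{eq:UI} and the uniform upper bound, they converge in
$L^1([0,1])$. Since $P_m(0)=0$, the polygons converge uniformly.\qed

\begin{remark}\label{rem:nonbig}
Suppose that $X$ is normal and $L$ is not big. Then $\adeg V_m=o(m^{d+1})$. If
$\kappa\ge1$, apply Theorem \ref{thm:B} to $e\ol L$, where $e$ is the greatest
common divisor of the $m$ with $V_m\ne0$. If $\kappa=0$, then $\dim V_m\le1$ and
supremum norms are power-multiplicative, so $\adeg V_m=O(m)$. If
$\kappa=-\infty$, there is nothing to prove.
\end{remark}

\begin{remark}\label{rem:incomplete}
Theorem \ref{thm:B} fails for incomplete linear series. Consider $\cO(1)$ on
$\PP^1_\QQ$ with its standard metric, and choose any numbers $c_m\in\QQ$. The
spaces
\[
  \QQ[x]_{\le m-4}\oplus\QQ\cdot(x^{m-2}+c_mx^{m-3}),\qquad m\ge4,
\]
form a graded linear series containing an ample series. Their degrees are
$-h(c_m)+O(m\ln m)$, where $h$ is the Weil height. After division by $m^2$, these
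can oscillate or tend to $-\infty$.
\end{remark}

\section{Continuity and the Hilbert--Samuel formula}\label{sect:cont}

When $L$ is big, Theorem \ref{thm:B} says that
$\volchi(\ol L)=(d+1)!\int x\,d\nu$. It also shows that $\volchi$ is homogeneous
of degree $d+1$. Both $\volchi$ and $\nu$ therefore make sense for adelic
$\QQ$-line bundles with $L$ big, by letting $m$ run over sufficiently divisible
integers.

\begin{proof}[Proof of Theorem \ref{thm:C}]
$(i)$ Put $\ol L_u=\ol L+\sum u_i\ol M_i$, and let $\nu_u$ be its asymptotic
measure. Choose $b\ge1$ such that $bL$ and all the bundles $bL\pm M_i$ have
nonzero sections, and fix one section of each. Let $\eps\in(0,1/2)$ be rational,
and suppose $b|u|\le\eps$. For sufficiently divisible $m$, multiplication by
monomials of degree $\eps m/b$ in the fixed sections gives injections
\begin{equation}\label{eq:sandwich}
  V_{(1-\eps)m}\longrightarrow V(m\ol L_u)\longrightarrow V_{(1+\eps)m}.
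\end{equation}
By submultiplicativity, they have height at most $C\eps m$. Here and below, the
constants are independent of $u$, $\eps$, and $m$.

By Proposition \ref{prop:slopes}$(iii)$, the $i$th slope decreases by at most
$C\eps m$ along each arrow. The dimensions of the three spaces differ by at most
$C\eps m^d+o(m^d)$. It follows that $\nu_u\to\nu$ weakly as $u\to0$, and that the
supports of the $\nu_u$ are uniformly bounded above.

By Proposition \ref{prop:norms}, Lemma \ref{lem:tail} applies to the second arrow
in \eqref{eq:sandwich} with $\eta=Cm$. Divide by $m^{d+1}$ and let $m\to\infty$,
using the convergence of the tails from Step 4. For $t\ge0$, we obtain
\[
  \tau_{t+C}(\nu_u)\le(1+\eps)^{d+1}\tau_{t/(1+\eps)}(\nu)+(t+C)C\eps.
\]
Hence $\limsup_{u\to0}\tau_{t+C}(\nu_u)\le\tau_t(\nu)$, which tends to $0$ as
$t\to\infty$. As in Step 4, the first moments of the $\nu_u$ converge to that of
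$\nu$.

$(ii)$ Put $V'_m=V(mf^*\ol L)$. The inclusion $V_m\subseteq V_m'$ is isometric.
As in Lemma \ref{lem:model}, there is a nonzero $c\in V_b$ with
$cV'_m\subseteq V_{m+b}$ for all $m$. Multiplication by $c$ has bounded height.
Thus $\hmu_i(V_m)\le\hmu_i(V'_m)$ and
$\hmu_i(V_m')\le\hmu_i(V_{m+b})+O(1)$, whenever the left sides are defined. The
two asymptotic measures therefore coincide, and Theorem \ref{thm:B} applies.

$(iii)$ The Hilbert--Samuel theorem of Chen and Moriwaki \cite{CM22} states that
$\volchi(\ol A)=(\ol A^{d+1})$ for every relatively ample $\ol A$. Hence
\[
  \volchi(\ol L+\ol A/n)=\bigl((\ol L+\ol A/n)^{d+1}\bigr)
\]
for a suitable $\ol A$ and all $n\gg0$. Now let $n\to\infty$, and use $(i)$
together with the multilinearity of intersection numbers.
\end{proof}

\begin{remark}
Bigness is needed in $(i)$ and $(iii)$. Let $L$ be a non-torsion line bundle of
degree zero on an elliptic curve over $\QQ$, with its canonical metric. Then
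$\ol L$ is relatively nef and $\volchi(\ol L)=0$. On the other hand, $(\ol L^2)$
is a negative multiple of the N\'eron--Tate height of $L$.
\end{remark}

\section{A big line bundle with unbounded slopes}\label{sect:example}

Let $E$ be an elliptic curve over $\QQ$ with origin $O$, Weierstrass coordinate
$x$, and a non-torsion rational point $P$. Choose adelic metrics on
$N=\cO_E([P]-[O])$ and $A=\cO_E([O])$. The following estimate reflects the same
quadratic growth of heights that underlies Ye's counterexample \cite{Ye26}.

\begin{lemma}\label{lem:elliptic}
There are constants $\gamma_0,C>0$ such that, for all $n\ge0$ and $j\ge1$,
\[
  \adeg V(n\ol N+j\ol A)\le-\gamma_0n^2+Cj(n+j).
\]
\end{lemma}

\begin{proof}
Suppose first that $j=1$. We may assume $n\ge4$. The space $H^0(nN+A)$ is spanned
by a function $f_n$ with divisor $[nP]-n[P]+(n-1)[O]$. Put $Q_1=2P$ and $Q_2=3P$.
Evaluation at the four points $\pm Q_1,\pm Q_2$ is a map to $\QQ^4$ of height
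$O(n)$. Hence
\[
  \adeg V(n\ol N+\ol A)\le-h_n+O(n),
\]
where $h_n$ is the Weil height of the point
$(f_n(Q_1):f_n(-Q_1):f_n(Q_2):f_n(-Q_2))$. Comparing divisors shows that, as
functions of $Q$,
\[
  f_n(Q)f_n(-Q)=c_n\,\frac{x(Q)-x(nP)}{(x(Q)-x(P))^n}
\]
for some $c_n\ne0$. Since $x(Q_1)\ne x(Q_2)$, we obtain
\[
  2h_n\ge h\biggl(\frac{x(Q_1)-x(nP)}{x(Q_2)-x(nP)}\biggr)-O(n)
  =h(x(nP))-O(n).
\]
The height $h(x(nP))$ grows quadratically in $n$, which proves the case $j=1$.

In general, embed $V(n\ol N+\ol A)$ in the $j$-dimensional space
$V(n\ol N+j\ol A)$ by the $(j-1)$st power of the canonical section of $A$. The
bound then follows from Proposition \ref{prop:norms}$(ii)$, $(iii)$ and
Proposition \ref{prop:slopes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $X=\PP(N\oplus A)$ and $L=\cO(1)$. Then $L$ is nef and $(L^2)=1$. Since $N$
is not torsion, for $m\ge1$ we have
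\[
  V_m=\bigoplus_{j=1}^mH^0\bigl(E,(m-j)N+jA\bigr).
\]
Changing the adelic metric moves every slope by $O(m)$, so it suffices to treat
one metric. We use the metric induced by the maximum norm on
$N^\vee\oplus A^\vee$. The norm of a section is then its supremum on the bundle
of unit polydiscs. By Cauchy's inequalities, the projection onto each summand has
norm at most one at every place.

For $1\le J\le m/2$, let $Q_J$ be the quotient of $V_m$ by the summands with
$j>J$. Then $\dim Q_J\le J^2$. Filtering $Q_J$ by $j$, and applying Lemma
\ref{lem:elliptic} and Proposition \ref{prop:slopes}, gives
\[
  \adeg Q_J\le-\tfrac14\gamma_0Jm^2+CJ^2m
\]
after enlarging $C$. Taking $J=1$ proves the first assertion with
$\gamma=\gamma_0/8$.

Let $U$ be the kernel of $V_m\to Q_J$. Since $\hmu_i(U)\le\hmu_i(V_m)$,
Proposition \ref{prop:slopes} shows that the lowest $\dim Q_J$ slopes of $V_m$
have sum at most $\adeg Q_J+O(m^2\ln m)$. Thus, for $t\ge0$,
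\[
  \tau_{tm}(V_m)\ge\tfrac14\gamma_0Jm^2-(C+t)J^2m-O(m^2\ln m).
\]
For $t$ large, take $J=\lfloor\eps m\rfloor$ with $\eps=\gamma_0/(8(C+t))$. By
Step 4 of the proof of Theorem \ref{thm:B}, letting $m\to\infty$ gives
\[
  \tau_t(\nu)\ge\frac{\gamma_0^2}{64(C+t)}.
\]
Therefore $\int_{x<0}x^2\,d\nu=2\int_0^\infty\tau_t(\nu)\,dt=\infty$.
\end{proof}

\appendix
\section{Linear estimates for supremum norms}\label{app}

We prove Proposition \ref{prop:norms}. The method is the division algorithm;
Gr\"obner bases also play a central role in \cite{RLV00}.

Let $P=K[x_0,\dots,x_d]$. For a finitely generated graded free $P$-module $\Phi$,
let $|\cdot|$ be the norm on $\Phi_m\otimes K_\omega$ given by the largest
absolute value of a coefficient. We write $y\lesssim z$ if
$y\le e^{Nc(\omega)}z$. Here $N$ is one plus the sum of the absolute values of
the degrees and exponents involved, and $c$ is an integrable function depending
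only on the fixed data. Numerical factors of size $e^{O(N)}$ at the archimedean
places are allowed in such estimates, because these places have finite measure.

\begin{lemma}\label{lem:division}
Let $\psi\colon\Phi\to\Phi'$ be a graded map of finitely generated graded free
$P$-modules. There is a graded $K$-linear map $\sigma\colon\Phi'\to\Phi$ with
$\psi\sigma\psi=\psi$ and $|\sigma(y)|\lesssim|y|$ for all
$y\in\Phi'_m\otimes K_\omega$. In particular, $\rho=1-\psi\sigma$ has kernel
$\psi(\Phi)$ and satisfies $|\rho(y)|\lesssim|y|$.
\end{lemma}

\begin{proof}
Order the monomials of $\Phi'$ first by basis vector and then lexicographically.
Let $g_i=\psi(z_i)$ be a finite, homogeneous, monic Gr\"obner basis of
$\psi(\Phi)$. Assign integer weights to the variables and basis vectors so that
the initial term of each $g_i$ has larger weight than its other terms.

We define $\sigma$ on monomials of degree $m$ by induction on the weight. If $y$
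is \textsl{standard}, that is, not divisible by any initial term, put
$\sigma(y)=0$. Otherwise, choose an expression $y=x^\alpha\operatorname{in}(g_i)$
and put
\[
  \sigma(y)=x^\alpha z_i+\sigma(y-x^\alpha g_i).
\]
Then $y-\psi\sigma(y)$ is always a combination of standard monomials. It
therefore vanishes for $y\in\psi(\Phi)$.

Each step of the induction involves a bounded number of terms, with coefficients
in a fixed finite subset of $K$. It thus multiplies the bound on $|\sigma(y)|$ by
at most $e^{c(\omega)}$, for a fixed integrable $c$. Only $O(1+|m|)$ weights
occur in degree $m$, which gives the estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:norms}]
\setcounter{step}{0}
Choose a finite, generically \'etale morphism $\pi\colon X\to\PP^d$ such that,
for $H=\pi^*\cO(1)$, all the bundles $H\pm L_i$ are globally generated. A general
projection works in characteristic zero; in characteristic $p$, see
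\cite[Thm.\ 1]{Ked05}. Give $H$ the metric with $\max_i|x_i|=1$ everywhere. The
ring $A=\bigoplus_{m\ge0}H^0(X,mH)$ is finite over $P$.

Choose $e_1,\dots,e_h\in A_b$ such that the $e_i/x_0^b$ form a basis of $K(X)$
over $K(\PP^d)$. The trace defines an injective $P$-linear map
\[
  \theta\colon A\longrightarrow\Phi'=P(b)^{\oplus h},\qquad
  f\longmapsto\bigl(\Tr(e_if)\bigr)_i.
\]

\begin{step}
For $f\in A_m\otimes K_\omega$, we have
$|\theta f|\lesssim\|f\|\lesssim|\theta f|$.
\end{step}

Over the \'etale locus, the trace is the sum of the values along the fibers. The
coefficients of a form are bounded by its supremum norm. This gives the first
estimate. For the second, choose a graded surjection $\alpha\colon\Phi\to A$ from
a finitely generated free module, and apply Lemma \ref{lem:division} to
$\psi=\theta\alpha$. Since $\theta$ is injective, $f=\alpha(\sigma\theta f)$.
Hence $\|f\|\lesssim|\sigma\theta f|\lesssim|\theta f|$.

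\begin{step}
If $g$ is a monomial in a fixed finite set of nonzero homogeneous elements of
$A$, then $\|f\|\lesssim\|gf\|$ for $f\in A_m\otimes K_\omega$.
\end{step}

Each of the fixed elements divides a nonzero form in $P$. Hence there is a
monomial $g'$ in the cofactors such that $g'g$ is a monomial in fixed forms. The
lemmas of Gauss and Gelfond \cite[Lems.\ 1.6.3 and 1.6.11]{BG06} give
$|y|\lesssim|g'gy|$ for homogeneous $y\in\Phi'\otimes K_\omega$. By Step 1,
\[
  \|f\|\lesssim|\theta f|\lesssim|g'g\,\theta f|=|\theta(g'gf)|
  \lesssim\|g'gf\|\lesssim\|gf\|.
\]

\begin{step}
Proof of $(ii)$.
\end{step}

Fix finite sets of nonzero sections generating the bundles $H\pm L_i$. Let
$\cW_n\subseteq H^0(X,|n|H-L_n)$ be the set of products $\prod_iu_i^{|n_i|}$,
where $u_i$ runs over the fixed generators of $H-L_i$ if $n_i\ge0$, and of
$H+L_i$ otherwise. The cardinality of $\cW_n$ is bounded, and
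$1\lesssim\max_{w\in\cW_n}|w|\lesssim1$ at every point. Thus
\[
  \|f\|\lesssim\max_{w\in\cW_n}\|wf\|\qquad
  \text{for }f\in V(\ol L_n)\otimes K_\omega.
\]
Choose $w_j\in\cW_{a_j}$, and put $w'=\prod w_j^{k_j}$. Then $w's$ is a monomial
in the fixed elements $w_js_j\in A$. By Step 2,
\[
  \|wf\|\lesssim\|w's\cdot wf\|\lesssim\|sf\|.
\]
Hence $\|f\|\lesssim\|sf\|$. The estimate $\|sf\|\lesssim\|f\|$ follows from
submultiplicativity.

\begin{step}
Proof of $(i)$ and $(iii)$.
\end{step}

Fix $j$, and let $I\subseteq A$ be the ideal of sections that vanish on the zero
scheme of $s_j$. Lemma \ref{lem:division} gives a map $\rho$ on $\Phi'$ with
kernel $\theta(I)$. Consider
\[
  V(\ol L_n)\longrightarrow(\Phi'_{|n|})^{\cW_n},\qquad
  f\longmapsto\bigl(\rho\theta(wf)\bigr)_w.
\]
This map has height $O(N)$. Its kernel is $s_jV(\ol L_{n-a_j})$, because the
elements of $\cW_n$ have no common zero.

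The target is $K^M$ with the maximum norms, where $\ln M=O(N)$. Every subspace of
it projects isomorphically onto a coordinate subspace by a map of norm at most
one. The target therefore has $\hmu_{\max}=O(N)$, also over $K'$. We conclude
that
\begin{equation}\label{eq:onestep}
  \hmu_{\max}\bigl(V(\ol L_n)/s_jV(\ol L_{n-a_j})\bigr)=O(N).
\end{equation}
Omitting $\rho$ from this argument proves $(i)$.

For $(iii)$, filter $V(\ol L_{n'})/sV(\ol L_n)$ by introducing the factors of $s$
one at a time. Each graded piece has the form
$s'V(\ol L_{n''})/s's_jV(\ol L_{n''-a_j})$, where $s'$ is a monomial dividing $s$
and $|n''|=O(N)$. By $(ii)$ and \eqref{eq:onestep}, each graded piece has
$\hmu_{\max}=O(N)$, uniformly.

Let $F$ be a subspace of $V(\ol L_{n'})/sV(\ol L_n)$, with the induced
filtration. Its graded pieces inject into those above by maps of norm at most
one. By Proposition \ref{prop:slopes}$(ii)$ and $(iii)$,
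\[
  \adeg F\le O(N)\dim F+C_0\dim F\ln\dim F=O(N)\dim F.
\]
This proves $(iii)$.
\end{proof}

\end{document}
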